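\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{strategy}{Strategy}
\newtheorem*{warning}{Warning}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Witten--Kontsevich cycles with twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

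\begin{abstract}
Weight the vertices of a ribbon graph by polynomials in the homology classes of the dual arcs. We determine the cohomology classes of the moduli space of curves which arise in this way from a local cocycle identity: they are exactly the polynomials in the twisted Mumford--Morita--Miller classes. Each generator is given by a closed formula on the graphs with one vertex of prescribed valency, even or odd. We prove the same for curves with a flat bundle.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{History}
Let $S$ be a closed oriented surface of genus $g$ and let $P\subset S$ be a set of $n\geq 1$ points, with $2g-2+n>0$. Write $\G$ for the pure mapping class group of $(S,P)$ and $\M$ for the moduli space $\M_{g,P}$. The cohomology of $\M$ can be computed with ribbon graphs or, dually, with decompositions of $S$ into polygons whose corners lie in $P$ (see \cite{Ha}, \cite{Pe1}). A vertex of valency $v$ corresponds to a polygon with $v$ sides.

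The graphs with prescribed odd valencies sweep out cycles. Witten and Kontsevich \cite{Ko} conjectured that the classes of these cycles are polynomials in the $\kappa$ classes. Penner \cite{Pe2} treated valency five. Arbarello and Cornalba \cite{AC} worked out low codimensions and predicted the leading coefficients. The conjecture was proved by Igusa \cite{Ig1}, \cite{Ig2} and by Mondello \cite{Mo}. In particular, one vertex of valency $2i+1$ gives $\frac{(2i)!}{i!}\kappa_{i-1}$. A vertex of even valency does not give a cycle.

The $\kappa$ classes belong to a larger family. Put $H=H_1(S,P;\Q)$. Kawazumi \cite{Ka1} introduced the \emph{twisted Mumford--Morita--Miller classes}
\[
m_{i,j}\in H^{2i+j-2}(\M;\Lambda^jH),
\]
which we normalize so that $m_{i,0}=\kappa_{i-1}$. They govern the stable cohomology with symplectic coefficients (see \cite{Loo}, \cite{Ka2}). On the Torelli group, the $m_{0,j}$ give the higher invariants defined by Johnson \cite{Jo} and studied in \cite{CF}.

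For $j>0$, explicit cocycles were found in degree one. The sides of the polygons define elements of $H$. Morita and Penner \cite{MP} attached to a quadrilateral the exterior product of three of its sides, and obtained six times the extended Johnson homomorphism. Kuno, Penner and Turaev \cite{KPT} used the sum of two opposite sides, and obtained a multiple of the Earle class. Nilpotent versions, again in degree one, are in \cite{BKP} and \cite{Ma}.

In higher degree, Morita and Penner take cup powers of their cocycle and contract the coefficients. By \cite{KM} this reaches all the tautological classes of $\M_{g,1}$. However, such a cocycle of degree $d$ involves up to $d$ vertices at once and depends on a diagonal approximation. Moreover, the construction does not say which other classes can be obtained from the homology classes of the sides. This leaves open the analogue of the Witten--Kontsevich conjecture with coefficients, which we formulate as follows.

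\begin{problem}
Is every $m_{i,j}$ represented by a weight on a single vertex? Is every class defined by local weights a polynomial in the $m_{i,j}$?
\end{problem}

We show that both answers are yes, for all $g$, $n$, $i$ and $j$. To our knowledge this was known only for weights which do not involve $H$ and, for the first question, in degree at most one.

\subsection{Contents of the paper}
We work on the cell complex $Y$ dual to the ribbon graph decomposition. It has one cell $Y_\D$ for each decomposition $\D$ of $S$ into polygons. Let $F$ be a polygon with corners $x_0,\dots,x_k$ in counterclockwise order, and let $h_a\in H$ be the class of the side from $x_{a-1}$ to $x_a$. If all the other polygons of $\D$ are triangles, then $Y_\D$ has dimension $k-2$, and the choice of $x_0$ orients it.

Given a function $w$ of such polygons, let $W(w)$ be the cochain which takes the value $w(F)$ on these cells and vanishes on the others. When $k=2$ we sum $w$ over all the triangles of $\D$. Thus $W(w)$ is Poincar\'e dual to the locus of graphs with a vertex of valency $k+1$, counted with the weight $w$.

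For $k=2i+j$ define
\begin{equation}\label{eq:w}
w_{i,j}(F)=\sum_{\substack{1\leq a_1<\dots<a_j\leq k\\ a_l\equiv l \pmod 2}} h_{a_1}\wedge\dots\wedge h_{a_j}\ \in\Lambda^jH ,
\end{equation}
so that $w_{i,0}=1$. We let $w_{i,j}$ vanish on polygons of any other size.

\begin{mytheorem}\label{th:one}
For $2i+j\geq 2$ the cochain $W(w_{i,j})$ is a $\G$-equivariant cocycle, and
\[
[W(w_{i,j})]=\frac{(2i+j)!}{i!\,j!}\;m_{i,j}
\qquad\text{in } H^{2i+j-2}(\M;\Lambda^jH).
\]
\end{mytheorem}

The case $j=0$ is the formula of Igusa and Mondello. The weights $w_{0,3}=h_1\wedge h_2\wedge h_3$ and $w_{1,1}=h_1+h_3$ are those of \cite{MP} and \cite{KPT}. Vertices of even valency appear exactly when $j$ is odd. The case $i=0$ extends the formula of Morita and Penner to all of Johnson's invariants.

\begin{mycorollary}\label{co:johnson}
Let $n=1$, let $\mathcal I\subset\G$ be the Torelli group and let $d\geq1$. Johnson's map $\tau_d:H_d(\mathcal I;\Q)\to\Lambda^{d+2}H$ is represented by the weight $\frac{1}{(d+2)!}\,h_1\wedge\dots\wedge h_{d+2}$ on polygons with $d+3$ sides.
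\end{mycorollary}

Next we allow several vertices. Let $V$ be a $\Q\G$-module. A \emph{local cochain of order at most $r$} is given by equivariant $V$-valued weights on sets of at most $r$ polygons, which are polynomial in the classes of the sides. Its value on $Y_\D$ is the sum of the weights of those sets which contain all the non-triangular polygons of $\D$.

The same rule makes sense for an abstract family of polygons with arbitrary side vectors, whether or not they can be glued to form $S$. We call the cochain \emph{closed} if it satisfies the cocycle identity on all such families (Definition \ref{def:local}). The Witten--Kontsevich cycles and the cocycles above are closed in this sense.

\begin{mytheorem}\label{th:many}
A class in $H^*(\M;V)$ is represented by a closed local cochain of order at most $r$ if and only if it is a sum of classes
\[
\ell(m_{i_1,j_1}\cdots m_{i_s,j_s}),\qquad s\leq r,
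\]
where $\ell:\Lambda^{j_1}H\otimes\dots\otimes\Lambda^{j_s}H\to V$ is $\G$-equivariant and linear.

If the weight of such a cochain on $r$ polygons is
\[
\sum_{\rho\in\mathfrak S_r}\pm\,\ell\big(w_{i_1,j_1}(F_{\rho(1)})\otimes\dots\otimes w_{i_r,j_r}(F_{\rho(r)})\big),
\]
with the Koszul signs, then its class is
\[
\Big(\prod_{a=1}^r\frac{(2i_a+j_a)!}{i_a!\,j_a!}\Big)\,\ell(m_{i_1,j_1}\cdots m_{i_r,j_r})
+(\text{terms with fewer factors}).
\]
\end{mytheorem}

For constant coefficients we get the converse of the theorem of Morita and Penner.

\begin{mycorollary}\label{co:scalar}
Let $g\geq 1$, $P=\{p\}$ and $V=\Q$. The classes of closed local cochains form exactly the ring generated by the $\kappa$ classes and $\psi_p$. In particular, every closed local cochain of odd degree is a coboundary.
\end{mycorollary}

Finally, let $G$ be a discrete group. Let $\M(G)$ be the moduli space of $P$-pointed curves of genus $g$ with a flat $G$-bundle trivialized over $P$. The sides of the polygons are now labelled by their holonomies, and we allow arbitrary rational functions of the labels as weights, meaning arbitrary maps to $\Q$. Every $c\in H^j(G;\Q)$ defines a generalized Mumford--Morita--Miller class $\kappa_i(c)\in H^{2i+j-2}(\M(G);\Q)$, as in \cite{CM}.

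\begin{mytheorem}\label{th:flat}
Suppose that $H^j(G;\Q)$ is finite-dimensional for every $j$. For $2i+j\geq2$ the class $\kappa_i(c)$ is represented by the weight \eqref{eq:theta} on polygons with $2i+j+1$ sides. A class on $\M(G)$ is represented by a closed local cochain of order at most $r$ if and only if it is a polynomial of degree at most $r$ in the classes $\kappa_i(c)$.
\end{mytheorem}

The main tool is a map which sends each polygon of each fibre of the universal curve into the simplex spanned by its corners. A polygon times the associahedron of its subdivisions has the dimension of this simplex, and covers it with degree one. So integration along the fibres becomes integration over a simplex. There we use Kontsevich's $2$-form \cite{Ko}. For $j=0$ the resulting integral is the one computed by Mondello \cite{Mo}, and the same form underlies Igusa's cocycle \cite{Ig1}.

For Theorem \ref{th:many} we filter local cochains by their order. The first page of this filtration is a cyclic cohomology group of the type computed by Burghelea \cite{Bu}. The filtration degenerates because associahedra admit cyclically symmetric diagonals, which were also used by Amorim and Tu \cite{AT}. We prove the forms of these two facts that we need.

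\subsection{Plan of the paper}
Sections 1 and 2 fix the cell structures and the tautological classes. Section 3 constructs the map to the simplex, and Section 4 proves Theorem \ref{th:one}. Section 5 classifies the weights on one polygon. Section 6 proves Theorem \ref{th:many}, and Section 7 deals with flat bundles.

All chains and cochains have rational coefficients, or coefficients in a $\Q\G$-module.

\section{Polygons and the universal curve}

\subsection{The dual complex}
A \emph{decomposition} $\D$ of $(S,P)$ is an isotopy class of systems of arcs with endpoints in $P$, disjoint away from $P$, which cut $S$ into polygons. Each polygon must have at least three sides and no point of $P$ in its interior. We always regard a polygon as it is before its sides are glued.

We use the cell decomposition theorem in the following form (see \cite{Ha}, \cite{Pe1}). There is a contractible regular cell complex $Y$, on which $\G$ acts with finite stabilizers, together with an equivariant map to Teichm\"uller space. Its cells $Y_\D$ are indexed by decompositions, and $Y_{\D'}$ is a face of $Y_\D$ if and only if $\D'$ refines $\D$. Hence
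\[
Y_\D=\prod_{F\in\D}\As(F),
\]
where $\As(F)$ is the associahedron of the subdivisions of $F$ by diagonals. It has dimension $k-2$ if $F$ has $k+1$ corners. The complex $C_*(Y)$ is a projective resolution of $\Q$ over $\Q\G$. So equivariant cochains on $Y$ compute $H^*(\M;V)=H^*(\G;V)$.

We orient $\As(F)$ by induction, once the corners $x_0,\dots,x_k$ are listed counterclockwise. For a triangle it is a positive point. For $k\geq3$, the diagonal which cuts off $x_0$ defines a facet. This facet is the associahedron of the polygon $x_1,\dots,x_k$, and we require it to occur in the boundary with sign $+1$.

\subsection{The universal curve}
Let $\pi:\Cc\to Y$ be the pull-back of the universal curve. We give each fibre, minus $P$, its complete hyperbolic metric.

Over $Y_\D$, represent the arcs of $\D$ by geodesics. They vary continuously, so the family is a product in a way compatible with $\D$. This makes $\Cc$ a cell complex with cells $\sigma\times Y_\D$, where $\sigma$ is a marked point, an arc or a polygon of $\D$. Over a face $Y_{\D'}$, the polygon $\sigma$ is subdivided according to $\D'$. Polygons carry the orientation of $S$.

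The stabilizers are finite, so equivariant cellular cochains compute the Borel cohomology $H^*_\G(\Cc;V)$. Integration along the fibres is given on cochains by
\begin{equation}\label{eq:push}
(\pi_*c)(Y_\D)=\sum_{F\in\D}c(F\times Y_\D).
\end{equation}

\section{Twisted tautological classes}

Let $\psi\in H^2_\G(\Cc;\Q)$ be the first Chern class of the logarithmic relative cotangent bundle $\omega_\pi(P)$.

Since $H^0(S,P)=0$, restriction to a fibre gives an isomorphism $H^1_\G(\Cc,P;H)\cong\mathrm{End}(H)^\G$. Let $\eta\in H^1_\G(\Cc;H)$ be the image of the class corresponding to the identity. Using the exterior product on the coefficients, put
\[
m_{i,j}=\pi_*(\psi^i\eta^j)\in H^{2i+j-2}(\M;\Lambda^jH).
\]
Then $m_{i,0}$ is the class $\kappa_{i-1}$ in the normalization of \cite{AC}.

For $j>0$ the class $\eta^j$ vanishes on the marked sections. So $\psi$ may be replaced by minus the vertical Euler class. For $n=1$ we therefore recover the classes of \cite{Ka1} and \cite{KM}, up to sign.

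\section{The simplex of cusps}

Let $\Pi=\pi_1(S\setminus P)$ and let $\Xi$ be the set of cusps of the universal cover of $S\setminus P$. It is cyclically ordered. The lifts of mapping classes form an extension $\widetilde\G$ of $\G$ by $\Pi$, which acts on $\Xi$ and preserves this order.

Let $\Sigma$ be the full simplicial complex on $\Xi$, and put $K=\Sigma/\Pi$. No nontrivial element of $\Pi$ preserves a finite set of two or more cusps. Hence the cells of $K$ are simplices, and $\G$ acts on $K$.

Replace each fibre of $\Cc$ by the universal cover together with its cusps. We get a cell complex $\widetilde\Cc$ with $\widetilde\Cc/\Pi=\Cc$. Its cells are again written $\sigma\times Y_\D$, where $\sigma$ is now a cusp, a lifted arc or a lifted polygon. Let $\Sigma_\sigma\subset\Sigma$ be the simplex spanned by the corners of $\sigma$.

\begin{lemma}\label{le:exist}
There is a continuous $\widetilde\G$-equivariant map $\mu:\widetilde\Cc\to\Sigma$ which sends every cell $\sigma\times Y_\D$ into $\Sigma_\sigma$.
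\end{lemma}

\begin{proof}
We use induction on the skeleta, treating one cell in each orbit. The boundary of $\sigma\times Y_\D$ consists of cells $\sigma'\times Y_{\D'}$ with $\Sigma_{\sigma'}\subset\Sigma_\sigma$. As $\Sigma_\sigma$ is convex, $\mu$ extends over the cell.

If $\sigma$ is a cusp, the extension is constant. Otherwise the stabilizer of the cell is finite and acts affinely on $\Sigma_\sigma$, and we average the extension over it.
\end{proof}

The dimension of $\Sigma_\sigma$ is at most that of $\sigma\times Y_\D$, so $\mu$ is cellular. We also write $\mu$ for the induced map $\Cc\to K$.

\begin{lemma}\label{le:degree}
The chain map $\mu_\#$ is given as follows.
\begin{enumerate}
\item If $\D$ is a triangulation, then $\sigma\times Y_\D$ goes to the simplex $\Sigma_\sigma$, with the orientation of $\sigma$.
\item If $F$ has corners $x_0,\dots,x_k$ and all the other polygons of $\D$ are triangles, then $F\times Y_\D$ goes to $[x_0,\dots,x_k]$.
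\item Every other cell goes to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (3) the cell has larger dimension than $\Sigma_\sigma$. In the other cases the dimensions agree. The image is then a multiple of $\Sigma_\sigma$, and the multiple is determined by the boundary. This gives (1), successively for cusps, arcs and triangles.

We prove (2) by induction on $k\geq3$. We have
\begin{equation}\label{eq:bd}
\pa(F\times Y_\D)=\pa F\times Y_\D+\sum_{\D'}\pm\,(F'\times Y_{\D'}+F''\times Y_{\D'}).
\end{equation}
Here $\D'$ is obtained by adding a diagonal which cuts $F$ into $F'$ and $F''$, and the sign is that of $Y_{\D'}$ in $\pa Y_\D$. The first term goes to zero by (3).

Only one of the other terms can contribute to the face $[x_1,\dots,x_k]$. It is the polygon with these corners, for the diagonal which cuts off $x_0$. By the orientation convention and the inductive hypothesis, it contributes $+1$. This is also the coefficient of that face in $\pa[x_0,\dots,x_k]$.
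\end{proof}

The same argument settles the signs in the boundary of an associahedron.

\begin{lemma}\label{le:signs}
Let $F$ be any polygon, with corners $x_0,\dots,x_k$. Rotating the list of corners by one step multiplies the orientation of $\As(F)$ by $(-1)^k$. For $k\geq3$, the facet which cuts off $x_a$, oriented by $x_0,\dots,\widehat{x_a},\dots,x_k$, occurs in $\pa\As(F)$ with sign $(-1)^a$.
\end{lemma}

\begin{proof}
Realize $F$ as a convex polygon. Divide $F\times\As(F)$ into the products of a face of $\As(F)$ with a cell of the corresponding subdivision of $F$. The constructions of Lemmas \ref{le:exist} and \ref{le:degree} apply to this complex. They give a chain map to the simplex on the corners of $F$, which sends the top cell to $[x_0,\dots,x_k]$.

The map can be chosen without reference to the first corner, which gives the first claim. For the second, compare the coefficients of the $a$-th face in \eqref{eq:bd}.
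\end{proof}

An equivariant $k$-cochain $c$ on $K$ can be evaluated on the corners of a polygon with $k+1$ sides. Formula \eqref{eq:push} and Lemma \ref{le:degree} give the following identity.

\begin{proposition}\label{pr:push}
For every $\G$-equivariant cochain $c$ on $K$ of degree $k\geq2$ we have $\pi_*\mu^*c=W(c)$. In particular, $W(c)$ is a cocycle if $c$ is one. \qed
\end{proposition}

\section{Weights on one polygon}

\begin{strategy}
We represent $\psi$ and $\eta$ by forms with constant coefficients on the simplices of $K$. By Proposition \ref{pr:push}, it then remains to integrate a product of these forms over one simplex.
\end{strategy}

By a form on $K$ we mean a compatible family of polynomial forms on its simplices. A closed equivariant form defines a class in $H^*_\G(K;V)$, which is represented by the cocycle of its integrals over simplices. Wedge products of forms correspond to cup products. This is the simplicial de Rham theorem (see \cite{Su}, \cite{Du}), applied to the Borel construction.

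Consider a simplex with vertices $x_0,\dots,x_k$ in counterclockwise order and with barycentric coordinates $t_0,\dots,t_k$. Let $h_a\in H$ be the class of the projection of a path from $x_{a-1}$ to $x_a$. Choose $\bar x_0,\dots,\bar x_k\in H$ with $\bar x_a-\bar x_{a-1}=h_a$, and put
\begin{equation}\label{eq:forms}
\omega=\sum_{a<b}dt_a\wedge dt_b,\qquad\qquad \alpha=\sum_a\bar x_a\,dt_a .
\end{equation}
Because $\sum dt_a=0$, these forms depend neither on the choice of the first vertex nor on a common translation of the $\bar x_a$. They are compatible with restriction to faces. So they are closed equivariant forms on $K$.

\begin{lemma}\label{le:classes}
We have $\mu^*[\alpha]=\eta$ and $\mu^*[\omega]=\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:degree}, the cocycle $\mu^*\alpha$ vanishes on the marked sections and assigns to each arc its class in $H$. This characterizes $\eta$.

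The integral of $\omega$ over a positive triangle is $\frac12$. So $\mu^*\omega$ equals $\frac12$ on the cells $F\times Y_\D$ with $\D$ a triangulation, and vanishes on the other $2$-cells.

Let $\Cc'\subset\Cc$ be the union of the cells $\sigma\times Y_\D$ for which $\sigma$ is an arc or a marked point. It contains the $1$-skeleton and all those other $2$-cells. Let $L$ be the dual of $\omega_\pi(P)$. The tangent lines to the arcs define an invariant section of the circle bundle of $L^{\otimes2}$ over $\Cc'$. Indeed, a geodesic is radial near a cusp, so the section extends over the marked points as the direction of $(z\,\pa/\pa z)^{2}$.

The obstruction cocycle of this section represents $c_1(L^{\otimes 2})=-2\psi$ and vanishes on $\Cc'$. All ideal triangles are isometric, so it takes the same value on each of them. A fibre contains $4g-4+2n$ triangles, and $L^{\otimes2}$ has degree $-(4g-4+2n)$ on it. Hence this value is $-1$, and $\psi=\mu^*[\omega]$.
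\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Let $k=2i+j$. On a $k$-simplex use the coordinates $s_a=t_a+\dots+t_k$, for $1\leq a\leq k$. Then
\[
\omega=\sum_{a=1}^{k-1}ds_a\wedge ds_{a+1},\qquad
\alpha=\sum_{a=1}^k h_a\,ds_a,\qquad
\int ds_1\wedge\dots\wedge ds_k=\frac1{k!}.
\]
It follows that
\[
\frac{\alpha^j}{j!}=\sum_{a_1<\dots<a_j}(h_{a_1}\wedge\dots\wedge h_{a_j})\,ds_{a_1}\wedge\dots\wedge ds_{a_j}.
\]
Likewise, $\omega^i/i!$ is the sum, over all sets of $i$ disjoint pairs $\{a,a+1\}$, of the products of the forms $ds_a\wedge ds_{a+1}$.

The complement of $\{a_1<\dots<a_j\}$ in $\{1,\dots,k\}$ is a union of such pairs if and only if $a_l\equiv l\pmod 2$ for all $l$. The pairs are then unique. They have even degree, so no sign arises in reordering the factors. Therefore
\begin{equation}\label{eq:integral}
\int_{[x_0,\dots,x_k]}\omega^i\wedge\alpha^j=\frac{i!\,j!}{(2i+j)!}\,w_{i,j}.
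\end{equation}
By Lemma \ref{le:classes}, the pull-back of this cocycle by $\mu$ represents $\psi^i\eta^j$. Proposition \ref{pr:push} concludes the proof.
\end{proof}

\begin{example}
The first new cases are
\begin{align*}
\text{valency }5:&\quad [W(h_1\wedge h_2+h_1\wedge h_4+h_3\wedge h_4)]=12\,m_{1,2},\\
&\quad [W(h_1\wedge h_2\wedge h_3\wedge h_4)]=m_{0,4},\\
\text{valency }6:&\quad [W(h_1+h_3+h_5)]=60\,m_{2,1}.
\end{align*}
\end{example}

\begin{proof}[Proof of Corollary \ref{co:johnson}]
Over the Torelli space the family of Jacobians is topologically a product with a torus $J$. The Abel--Jacobi map based at $p$ sends the universal curve to $J$. By definition, $\tau_d(z)$ is the image in $H_{d+2}(J;\Q)=\Lambda^{d+2}H$ of the class of the family of curves over the cycle $z$.

The tautological class in $H^1(J;H)$ pulls back to $\eta$. Its $j$-th power acts on $H_j(J;\Q)=\Lambda^jH$ as multiplication by $j!$. So $(d+2)!\,\tau_d$ is the restriction of $m_{0,d+2}$, and we apply Theorem \ref{th:one}.
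\end{proof}

\section{Cyclic cochains}

We now show that, up to coboundaries, there are no other closed weights on one polygon.

Let $X$ be a nonempty set. Let $C^\lambda_k(X)$ be the quotient of $\Q[X^{k+1}]$ by the relations
\[
[x_1,\dots,x_k,x_0]=(-1)^k[x_0,\dots,x_k].
\]
Let $C^\alt_k(X)$ be the quotient by the analogous relations for all permutations. Both are complexes for the boundary $b=\sum_a(-1)^a(\text{omit }x_a)$. Their duals are the cyclic and the alternating cochains.

Let $c$ be an alternating $j$-cochain and let $(x_0,\dots,x_k)\in X^{k+1}$. The Whitney form of $c$ on the standard $k$-simplex is
\[
\widehat c=\sum_{a_0,\dots,a_j}c(x_{a_0},\dots,x_{a_j})\;t_{a_0}\,dt_{a_1}\wedge\dots\wedge dt_{a_j}.
\]
It is compatible with faces, it satisfies $d\widehat c=\widehat{c\circ b}$, and its integral over a $j$-face is the value of $c$ on that face. For $k=2i+j$ put
\begin{equation}\label{eq:theta}
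(\Theta_ic)(x_0,\dots,x_k)=\int\omega^i\wedge\widehat c ,
\end{equation}
where the integral is over the standard simplex and $\omega$ is given by \eqref{eq:forms}.

The cochain $\Theta_ic$ is cyclic. By Stokes' formula, $\Theta_i$ commutes with coboundaries. Moreover, $\Theta_ic$ is a fixed linear combination of the values of $c$ on subtuples. So the $\Theta_i$ are dual to a chain map
\[
\Theta:C^\lambda_*(X)\longrightarrow\bigoplus_{i\geq0}C^\alt_{*-2i}(X).
\]

\begin{lemma}\label{le:cyclic}
The map $\Theta$ is a chain homotopy equivalence. The inverse and the homotopies can be chosen natural in $X$.
\end{lemma}

\begin{proof}
By Yoneda's lemma, $X\mapsto\Q[X^{k+1}]$ is a projective object among functors from nonempty sets to rational vector spaces. In each degree, both complexes are finite sums of direct summands of such functors. So it suffices to show that $\Theta$ is a quasi-isomorphism for each $X$.

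If $X$ is a point, both sides are $\Q$ in each even degree and zero in odd degrees. In degree $2i$ the map is multiplication by $\int\omega^i=i!/(2i)!$, so it is an isomorphism.

In general, the projection of $X$ to a point induces quasi-isomorphisms on both sides. For $C^\alt$ this holds because a simplex is contractible. For the same reason the projection is a quasi-isomorphism on $(\Q[X^{*+1}],b)$. A map of cyclic modules with this property is an isomorphism on cyclic homology, and in characteristic zero cyclic homology is computed by $C^\lambda$ (see \cite[Chapter 2]{Lod}).
\end{proof}

Natural maps between these functors are linear combinations of substitutions of variables. They therefore preserve invariance under any group acting on $X$. When $X=H$, they also preserve polynomial cochains and their degrees.

Now take $X=H$. Let $C_*$ be the quotient of $C^\lambda_*(H)$ by translations, and put $D_d=C_{d+2}$ for $d\geq0$. Thus $D$ is a complex spanned by polygons whose corners are labelled by elements of $H$, up to translation. Formula \eqref{eq:w} makes sense for such polygons, with $h_a=x_a-x_{a-1}$.

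Fix an integer $N\geq0$. Let $C^N$ and $D^N$ be the quotients of $C$ and $D$ by the chains on which all polynomial cochains of degree at most $N$ vanish. They are complexes of finite-dimensional rational $\GL(H)$-modules. Let $B\subset C^N_1$ be the image of $b:C_2^N\to C_1^N$, and put
\[
\Hh=B\oplus\bigoplus_{\substack{2i+j\geq2\\ j\leq N}}\Lambda^jH .
\]
Here $B$ has degree $0$, the summand indexed by $(i,j)$ has degree $2i+j-2$, and the differential is zero.

\begin{lemma}\label{le:u}
The map $u=\big(b,(w_{i,j})\big):D^N\to\Hh$ is a $\GL(H)$-equivariant chain homotopy equivalence.
\end{lemma}

\begin{proof}
The translation-invariant polynomial cochains on the complex $\Q[H^{*+1}]$ form the standard complex for $\mathrm{Ext}_{\Sym H}(\Q,\Q)=\Lambda H^*$. The part $\Lambda^jH^*$ has cochain degree $j$ and polynomial degree $j$.

Alternation is a natural homotopy equivalence. So the alternating cochains have the same cohomology, represented by the components of
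\[
c_j(x_0,\dots,x_j)=(x_1-x_0)\wedge\dots\wedge(x_j-x_0).
\]
The Whitney form of $c_j$ is $\alpha^j$. By \eqref{eq:integral}, $\Theta_ic_j$ is a nonzero multiple of $w_{i,j}$. Lemma \ref{le:cyclic} now shows that the $w_{i,j}$ are cyclic cocycles, and that they identify $H_k(C^N)$ with the sum of the $\Lambda^jH$ over $2i+j=k$ and $j\leq N$.

For $d>0$ we have $H_d(D^N)=H_{d+2}(C^N)$. In degree zero there is an exact sequence
\[
0\longrightarrow H_2(C^N)\longrightarrow H_0(D^N)\stackrel{b}{\longrightarrow}B\longrightarrow0 .
\]
Hence $u$ is a quasi-isomorphism. Rational $\GL(H)$-modules are semisimple, so $u$ is an equivariant homotopy equivalence.
\end{proof}

\begin{remark}
The component $b$ of $u$ is invisible on moduli space. Indeed, $W(b)$ assigns to a triangulation the sum of the oriented sides of all its triangles. Each arc occurs twice, with opposite orientations, and $[x',x]=-[x,x']$ in $C_1$. So $W(b)=0$ on $Y$.
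\end{remark}

\section{Weights on several polygons}

\subsection{Local cochains}
Let $\A=\Sym(D)$ be the free graded-commutative algebra on $D$. A monomial $F_1\cdots F_s$ stands for the oriented cell $\As(F_1)\times\dots\times\As(F_s)$. By Lemma \ref{le:signs}, this is consistent with the relations defining $D$. The boundaries of these cells give a derivation $\pa$ of $\A$, with $\pa^2=0$ and
\[
\pa F=\sum_{\text{diagonals}}\pm\,F'F''.
\]
Recording the polygons of a decomposition gives a $\G$-equivariant chain map $C_*(Y)\to\A$.

Let $\epsilon:\A\to\Q$ be the homomorphism of algebras which equals $1$ on triangles and $0$ on the other polygons. It is a chain map, since on each cell it is the usual augmentation. Put $I=\ker\epsilon$ and $\bar F=F-\epsilon(F)$. The powers of $I$ are subcomplexes, and $F\mapsto\bar F$ identifies $I^r/I^{r+1}$ with $\Sym^rD$.

\begin{definition}\label{def:local}
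A \emph{local cochain} of degree $d$ and order at most $r$ is a $\G$-equivariant linear map $\phi:\A_d\to V$ with two properties. It vanishes on $I^{r+1}$, and $\phi(F_1\cdots F_s)$ is a polynomial in the labels once the sizes of the polygons are fixed.

Its \emph{weights} are the values $\phi(\bar F_1\cdots\bar F_s)$. Its \emph{leading weight} is the induced map on $\Sym^rD$. It is \emph{closed} if $\phi\circ\pa=0$.
\end{definition}

Expanding a monomial as $\prod(\epsilon(F_a)+\bar F_a)$ gives the description in the Introduction. A closed local cochain restricts to an equivariant cocycle on $Y$, and $[\phi]$ denotes its class.

\begin{warning}
Closedness is an identity in the labels of abstract polygons. Theorem \ref{th:many} makes no claim about cochains which are cocycles only because of the way in which polygons are glued in one particular genus.
\end{warning}

\begin{lemma}\label{le:graded}
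The differential induced by $\pa$ on $I^r/I^{r+1}=\Sym^rD$ is the one induced by $b$.
\end{lemma}

\begin{proof}
As $\pa$ is a derivation, we may assume $r=1$. Modulo $I^2$ we have
\[
F'F''\equiv\epsilon(F')\epsilon(F'')+\epsilon(F')\bar F''+\epsilon(F'')\bar F'.
\]
The constant terms cancel in $\pa F$, because $\epsilon\pa=0$. What remains is one term for each way of cutting off a triangle. By Lemma \ref{le:signs}, cutting off $x_a$ has sign $(-1)^a$.
\end{proof}

Consequently, a polynomial equivariant cocycle $w$ on $D$ defines a closed local cochain of order at most one, namely the composition
\[
\A\longrightarrow\A/I^2=\Q\oplus D\longrightarrow D\stackrel{w}{\longrightarrow}V .
\]
It restricts to $W(w)$ on $Y$, and we denote it by the same symbol.

\subsection{Products}

\begin{lemma}\label{le:product}
There is a product which assigns to local cochains $\phi$ and $\chi$, of orders at most $r$ and $s$ and with values in $V$ and $V'$, a local cochain $\phi\cdot\chi$ of order at most $r+s$ with values in $V\otimes V'$. It has the following properties.
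\begin{enumerate}
\item If $\phi$ and $\chi$ are closed, then so is $\phi\cdot\chi$, and $[\phi\cdot\chi]=[\phi]\smile[\chi]$.
\item The leading weight of $\phi\cdot\chi$ is the shuffle product of the leading weights of $\phi$ and $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct chains $\nabla\As(F)\in C_*(\As(F))^{\otimes2}$ by induction on the number of sides. On a product of associahedra we use the product of these chains, with the Koszul signs. We want $\nabla$ to be a chain map which commutes with rotations of polygons.

For a triangle take $\mathrm{pt}\otimes\mathrm{pt}$. In general, $\nabla(\pa\As(F))$ is already defined, because the facets are products of smaller associahedra. It is a cycle of augmentation zero. Since $\As(F)$ is contractible, it is the boundary of a chain. We average this chain over the rotations of $F$, with the signs by which they act on the orientation, and call the result $\nabla\As(F)$.

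By induction, $(1\otimes\epsilon)\nabla\As(F)$ is a top-dimensional chain with the same boundary as $\As(F)$. So it equals $\As(F)$, and the same holds for $\epsilon\otimes1$.

Carrying the labels along, we get a homomorphism of differential graded algebras $\nabla:\A\to\A\otimes\A$. Put $\phi\cdot\chi=(\phi\otimes\chi)\circ\nabla$. This map is equivariant and polynomial in the labels, and it is closed if $\phi$ and $\chi$ are.

The same chains define an equivariant, augmentation-preserving chain map $C_*(Y)\to C_*(Y)^{\otimes2}$. As $C_*(Y)$ is a projective resolution, any such map computes the cup product. This proves (1).

The two identities involving $\epsilon$ say that
\[
\nabla\bar F\equiv\bar F\otimes1+1\otimes\bar F\pmod{I\otimes I}.
\]
Hence $\nabla(I^t)\subset\sum_{a+a'\geq t}I^a\otimes I^{a'}$, and $\nabla$ induces the shuffle coproduct on the associated graded algebra. This gives the bound on the order, and (2).
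\end{proof}

\subsection{The classification}

\begin{strategy}
The leading weight of a closed cochain is a cocycle on $\Sym^rD$. By Lemma \ref{le:u}, it is a combination of products of the $w_{i,j}$, up to a coboundary. We subtract the corresponding product of one-polygon cocycles, which lowers the order.
\end{strategy}

\begin{proof}[Proof of Theorem \ref{th:many}]
By Lemma \ref{le:product}, the cochain
\begin{equation}\label{eq:monomial}
\ell\big(W(w_{i_1,j_1})\cdots W(w_{i_s,j_s})\big),
\end{equation}
with any bracketing, is closed and local of order at most $s$. By Theorem \ref{th:one}, its class is
\[
\Big(\prod_a\frac{(2i_a+j_a)!}{i_a!\,j_a!}\Big)\,\ell(m_{i_1,j_1}\cdots m_{i_s,j_s}).
\]
This proves the ``if'' part.

We prove the converse by induction on $r$. A local cochain of order zero is $\epsilon$ times an element of $V^\G$, which is the case $s=0$.

Let $\phi$ be closed of order at most $r\geq1$, with leading weight $\phi_r$. In a fixed degree there are only finitely many possible sizes for $r$ polygons. So $\phi_r$ factors through $\Sym^rD^N$ for some $N$. By Lemma \ref{le:graded}, $\phi_r\circ b=0$.

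In characteristic zero, symmetric powers preserve homotopy equivalences. By Lemma \ref{le:u}, the map $\Sym^ru$ is therefore a $\GL(H)$-equivariant homotopy equivalence. Composing $\phi_r$ with its inverse and with the homotopy gives $\G$-equivariant maps $\ell:\Sym^r\Hh\to V$ and $\chi_r:\Sym^rD^N\to V$ such that
\[
\phi_r=\ell\circ\Sym^ru+\chi_r\circ b .
\]

Let $\chi$ be the local cochain whose weight on $r$ polygons is $\chi_r$ and whose other weights vanish. Let $W(u)^r$ be the $r$-fold product of $W(u)$, followed by the projection $\Hh^{\otimes r}\to\Sym^r\Hh$. By Lemma \ref{le:product}, its leading weight is $r!\,\Sym^ru$. Hence
\[
\phi'=\phi-\frac1{r!}\,\ell\big(W(u)^r\big)-\chi\circ\pa
\]
is a closed local cochain of order at most $r-1$.

On $Y$ the last term is the coboundary of an equivariant cochain. The $B$-component of $W(u)$ vanishes on $Y$, by the remark in Section 5. The other components represent multiples of the $m_{i,j}$. So $[\phi]-[\phi']$ is a sum of classes $\ell'(m_{i_1,j_1}\cdots m_{i_r,j_r})$, and the inductive hypothesis applies to $\phi'$.

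Finally, suppose that the leading weight of $\phi$ is the one displayed in the statement. It is then the leading weight of \eqref{eq:monomial} with $s=r$. The difference of the two cochains is closed of order at most $r-1$, which gives the last assertion.
\end{proof}

\begin{remark}
A cochain of even degree which does not depend on the labels is automatically closed. Indeed, a family of odd degree contains a polygon with an even number of sides, and rotating this polygon reverses the orientation. For such cochains the proof runs with $N=0$ throughout. It gives back the theorem of Igusa and Mondello on $\M$, including the leading coefficients predicted in \cite{AC}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{co:scalar}]
We use the contraction computation of Kawazumi and Morita \cite{KM}. The image of $\G$ is Zariski dense in $\mathrm{Sp}(H)$. By Weyl's theorem, every invariant linear form $\ell$ is thus a combination of products of intersection pairings $\langle\,,\rangle$.

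The class $m_{i_1,j_1}\cdots m_{i_s,j_s}$ is the push-forward of $\prod_a\psi_a^{i_a}\eta_a^{j_a}$ from the $s$-fold fibre product of $\Cc$, where the index $a$ refers to the $a$-th factor. Let $\sigma_a$ be the class of the locus where the $a$-th point is $p$. Let $\delta_{ab}$ be the class of a diagonal, and put $\delta_{aa}=\sigma_a-\psi_a$. Then
\begin{equation}\label{eq:contraction}
\langle\eta_a,\eta_b\rangle=\pm(\delta_{ab}-\sigma_a-\sigma_b-\psi_p).
\end{equation}
For $a\neq b$ the two sides agree on a fibre of $\Cc\times_Y\Cc$ and vanish on the loci where one of the two points is $p$, which determines a class of degree two. The case $a=b$ follows by restriction to the diagonal.

We have $\psi_a\sigma_a=0$, $\sigma_a^2=-\psi_p\sigma_a$ and $\delta_{ab}^2=\delta_{ab}\delta_{aa}$. With these relations, every monomial in the above classes pushes forward to a polynomial in the $\kappa$ classes and $\psi_p$. By Theorem \ref{th:many}, all the classes of closed local cochains lie in this ring.

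Conversely, these classes form a ring by Lemma \ref{le:product}. It contains $\kappa_i=m_{i+1,0}$. It also contains $\psi_p$, because \eqref{eq:contraction} gives
\[
\langle m_{1,1},m_{1,1}\rangle=\pm\big(\kappa_1-(2g-1)^2\psi_p\big). \qedhere
\]
\end{proof}

\section{Flat bundles}

Let $R$ be the set of homomorphisms to $G$ from the fundamental groupoid of $S$ based at $P$. The cohomology of $\M(G)$ is computed by $\G$-invariant cochains on $R\times Y$, and the universal curve is $R\times\Cc$. It carries a flat $G$-bundle. So $c\in H^j(G;\Q)$ defines a class $\mathrm{ev}^*c$ on it, and we put
\[
\kappa_i(c)=\pi_*(\psi^i\,\mathrm{ev}^*c).
\]

Each $\rho\in R$ defines a labelling $f_\rho:\Xi\to G$, unique up to left translation. It is characterized by the property that $f_\rho(x)^{-1}f_\rho(x')$ is the holonomy along a path from $x$ to $x'$.

Local cochains are defined as in Section 6, with $C_*$ now the quotient of $C^\lambda_*(G)$ by left translations. They take values in $\Q$, and no polynomiality or equivariance is imposed.

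\begin{proof}[Proof of Theorem \ref{th:flat}]
The full simplex $\Sigma(G)$ on the set $G$ is contractible, and $G$ acts on it with finite stabilizers. So $C^\alt_*(G)$ is a projective resolution of $\Q$, and we may represent $c$ by a left-invariant alternating cocycle.

Composing $\mu$ with the affine extensions of the maps $f_\rho$ gives a $G$-equivariant map from the total space of the flat bundle to $\Sigma(G)$. Hence the Whitney form of $c$, evaluated on the labels, pulls back under $\mu$ to $\mathrm{ev}^*c$. Lemma \ref{le:classes} and Proposition \ref{pr:push} then give
\[
[W(\Theta_ic)]=\kappa_i(c).
\]

For the second assertion, choose a quasi-isomorphism from the $G$-coinvariants of $C^\alt_*(G)$ to $H_*(G;\Q)$. Compose it with $\Theta$ and add the component $b$ in degree zero. By Lemma \ref{le:cyclic} and the exact sequence in the proof of Lemma \ref{le:u}, we obtain a homotopy equivalence
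\[
u:D\longrightarrow b(C_2)\oplus\bigoplus_{2i+j\geq2}H_j(G;\Q).
\]
The first component of $W(u)$ vanishes on $R\times Y$, because the arcs cancel in pairs. The other components take values in finite-dimensional spaces, and their coordinates represent the classes $\kappa_i(c)$.

The proofs of Lemmas \ref{le:graded} and \ref{le:product} do not depend on the nature of the labels. So the induction in the proof of Theorem \ref{th:many} applies with this $u$, and gives both implications.
\end{proof}

\end{document}
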